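# Conductance with tunnel barriers in the ten symmetry classes: exact results and a topological correction beyond all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** When time-reversal symmetry is broken and all $M$ channels of a chaotic cavity have barriers of the same reflectivity $\gamma$, the average conductance is known to contain a term proportional to $\gamma^M$. We compute the average conductance exactly, within random matrix theory, in all ten symmetry classes, for any number of channels and a different barrier in each. In the four superconducting classes the result is a single or double integral of an algebraic function. In classes D and DIII it contains a term proportional to the product of all reflection amplitudes, whose sign is set by the topological invariant. A Majorana zero mode therefore increases the average thermal conductance, by an amount that is invisible at every order in $1/M$.

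## 1. Introduction

Transport through chaotic cavities with non-ideal contacts is usually studied by expanding in $1/M$, where $M\sim\hbar^{-1}$ is the number of open channels [1]. Such expansions miss terms that decay exponentially with $M$. These terms are small, but they may carry information that no order of the expansion contains, such as the value of a topological invariant. We show that this already happens for the average conductance.

We consider two leads with $N_1$ and $N_2$ channels, so that $M=N_1+N_2$. Channel $k$ has a barrier with reflection amplitude $r_k$, reflectivity $\gamma_k=r_k^2<1$ and transparency $\Gamma_k=1-\gamma_k$. The dimensionless conductance is $g=\sum T_{ij}$, where $T_{ij}$ is the transmission probability between channel $i$ of the first lead and channel $j$ of the second.

The statistics of $g$ depends on the symmetry class [2,3]. There are three Wigner–Dyson classes (A, AI, AII), three chiral classes (AIII, BDI, CII) and four superconducting classes (D, DIII, C, CI). In the last four, $g$ is the thermal conductance.

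For class A with equal barriers, Oliveira, Bento and Novaes [4] found semiclassically that

$$\frac{\langle g\rangle}{N_1N_2}=\frac1M-\frac{M\gamma}{M^2-1}+\frac{\gamma^M}{M(M^2-1)},\tag{1}$$

and called the last term the superweak correction. They also gave power series for classes A and AI with a different barrier in each lead [5]. In these two classes, $\langle T_{ij}\rangle$ is known for arbitrary barriers from the supersymmetry method [6,7].

Much less is known in the seven classes outside the Wigner–Dyson scheme. For superconducting cavities, ideal leads were treated in [8], and Béri [9] found the distribution of the scattering matrix in the presence of barriers. Vidal [10] obtained the distribution of reflection eigenvalues in classes D and C when one lead is ideal. Marciani, Schomerus and Beenakker [11] computed the mean density of states, which has a topological term of order $\gamma^{M/2}$. They also showed that a Majorana zero mode does not affect the thermal conductance if even one channel is ballistic. We know of no exact formula for $\langle g\rangle$ in these seven classes at general $M$ with barriers in both leads.

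The objective of this work is to supply that formula. The non-chiral classes are labelled by two numbers, $\theta$ and $b$. The other columns of the table are explained in Section 2.

| class | $\theta$ | $b$ | matrices in $V$ | $d$ | $e$ |
|---|---|---|---|---|---|
| A | 1 | 0 | complex | 1 | 1 |
| AI | 1/2 | 0 | complex symmetric | 1 | 1 |
| AII | 2 | 0 | complex antisymmetric | 2 | $J$ |
| D | 1/2 | 1/2 | real | 1 | 1 |
| DIII | 1 | 1/2 | real antisymmetric | 2 | $J$ |
| C | 2 | −1 | quaternion | 2 | 1 |
| CI | 1 | −1/2 | quaternion anti-Hermitian | 2 | $J$ |

Let $C_\lambda(x)$ be the Jack polynomials in $M$ variables with parameter $1/\theta$, normalized by $\sum_{|\lambda|=n}C_\lambda=(\sum_kx_k)^n$. Let $[a]_\lambda=\prod_{(l,m)\in\lambda}(a+m-1-\theta(l-1))$, and let a prime mean that the box $(1,1)$ is omitted. Define

$$\Omega_{b,c}(x)=\sum_{\lambda\neq\emptyset}\frac{[0]'_\lambda\,[b]'_\lambda}{[c]_\lambda}\frac{C_\lambda(x)}{|\lambda|!},\qquad \mathcal D_{ij}=\frac{\gamma_i\partial_i-\gamma_j\partial_j}{\gamma_i-\gamma_j},\tag{2}$$

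where $\partial_i=\partial/\partial\gamma_i$ and partitions have at most $M$ parts. We also write $L_k(s)=1+\Gamma_ks$ and $R=r_1\cdots r_M$.

We show that, for all $M\ge2$, all barriers and $i\ne j$,

$$\langle T_{ij}\rangle=\theta\,\Gamma_i\Gamma_j\,\mathcal D_{ij}\,\Omega_{b,c}(\gamma)-Q\,\tau_{ij},\qquad c=\theta(M-1)+1-b.\tag{3}$$

The last term is present only in classes D and DIII. There $Q=\pm1$ is the topological invariant, with $Q=-1$ when the closed cavity has a Majorana zero mode, and

$$\tau_{ij}=2\theta^2R\,\Gamma_i\Gamma_j\int_0^\infty\frac{s^{3/2-\theta}(1+s)^{\theta-1/2}\,ds}{L_i(s)L_j(s)\prod_kL_k(s)^\theta}.\tag{4}$$

The same series solves the chiral classes BDI, AIII and CII, which have $\theta=1/2,1,2$. Here $r_k$ may have either sign, and the topological invariant is an integer $p$ with $0<p<M$. Take $y_k\propto(1+r_k)/(1-r_k)$, scaled so that $\max_ky_k=1$. Then

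$$\langle T_{ij}\rangle=4\theta p\,y_iy_j\,\frac{\partial^2\Omega_{\theta p,\theta M}}{\partial x_i\,\partial x_j}\bigg|_{x=1-y}.\tag{5}$$

The series in (3) and (5) converge for all barriers. In the superconducting classes we can sum them. In class D,

$$\langle T_{ij}\rangle=\frac{\Gamma_i\Gamma_j}{2}\int_0^\infty\frac{(1+s-QRs)\,ds}{L_i(s)L_j(s)\prod_kL_k(s)^{1/2}},\tag{6}$$

and in class C,

$$\langle T_{ij}\rangle=\Gamma_i\Gamma_j\int_0^1(1-x)\prod_{k\ne i,j}(1-\Gamma_kx)\,dx.\tag{7}$$

In classes A, DIII and CI, with $b!$ denoting Euler's gamma function at $b+1$,

$$\begin{aligned}\langle T_{ij}\rangle={}&\frac{\Gamma_i\Gamma_j}{b!\,(-b)!}\int_0^\infty\!ds\int_0^1\!\frac{dx}{(s+x)^2}\left[\frac{s(1+s)}{x(1-x)}\right]^b\prod_k\frac{L_k(-x)}{L_k(s)}\\&\times\left[\frac{s(1+s)}{L_i(s)L_j(s)}+\frac{x(1-x)}{L_i(-x)L_j(-x)}\right]-Q\,\tau_{ij}.\end{aligned}\tag{8}$$

For $b=0$, Eq. (8) is the known integral of [7], and it reduces to (1) for equal barriers. We claim no novelty in the Wigner–Dyson classes.

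For equal barriers, Eqs. (6) and (7) give two new companions of (1):

$$\frac{\langle g\rangle}{N_1N_2}=\frac1M-\frac{\gamma}{M+2}-\frac{2Q\,\gamma^{M/2}}{M(M+2)}\qquad\text{(class D)},\tag{9}$$

$$\frac{\langle g\rangle}{N_1N_2}=\frac1M-\frac{\gamma}{M-1}+\frac{\gamma^M}{M(M-1)}\qquad\text{(class C)}.\tag{10}$$

In class D the exponent is half of that in (1), and the superweak term is the only one that depends on topology. It decides what happens as $\gamma\to1$. The trivial cavity then stops conducting, while the zero mode still transmits, with $\langle g\rangle\to4N_1N_2/[M(M+2)]$.

In class C the factor $\gamma^M$ turns out to be the probability that all channels are closed in a percolation model. This agrees with the known mapping of class C networks onto classical walks [12,13], which should give another route to (7).

## 2. Random matrix formulation

We begin with the non-chiral classes [3]. Each channel is represented by a $d\times d$ block, and each class by a real vector space $V$ of $dM\times dM$ complex matrices, given in the table. Quaternions are written as $2\times2$ complex matrices, and $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. For matrices and for their blocks we use the inner product $(X,Y)=d^{-1}\mathrm{Re\,Tr}(X^\dagger Y)$.

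The scattering matrix $U$ of the cavity alone is uniformly distributed over the unitary matrices in $V$. In classes D and DIII this set has two components, labelled by $Q=\det U$ and $Q=\mathrm{Pf}\,U$ respectively, and averages are taken over one component.

The barriers have reflection matrix $r=\bigoplus_kr_ke$, with $0\le r_k<1$. The full scattering matrix is

$$S=r+\Gamma^{1/2}G\,\Gamma^{1/2},\qquad G=U(1+r^\dagger U)^{-1}=(U^\dagger+r^\dagger)^{-1},\tag{11}$$

where $\Gamma=1-r^\dagger r$. It is distributed according to the Poisson kernel [9,14], and we take (11) as the definition of the model. Note that $G\in V$. For $i\neq j$,

$$T_{ij}=\|S_{ij}\|^2=\Gamma_i\Gamma_j\|G_{ij}\|^2,$$

so degenerate transmission eigenvalues are counted once.

Our method is to obtain $\langle T_{ij}\rangle$ from the scalar integral

$$F=\langle W\rangle,\qquad W=e^{-2a\phi},\qquad\phi=d^{-1}\log|\det(1+r^\dagger U)|,\tag{12}$$

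letting $a\to0$ at the end. For the moment, let $r$ be any matrix in $V$ of operator norm less than one. The derivatives along $X\in V$ are $\partial_X\phi=(X,G)$ and $\partial_XG=-GX^\dagger G$. Therefore

$$\partial_X^2W=\left[4a^2(X,G)^2+2a\,(X,GX^\dagger G)\right]W.\tag{13}$$

Let $V_{ij}\subset V$ consist of the matrices supported on the blocks $(i,j)$ and $(j,i)$. Its dimension is $4\theta$ if $i\ne j$ and $2-2b$ if $i=j$. When $X$ runs over an orthonormal basis of $V_{ij}$,

$$\sum_X(X,GX^\dagger G)=2b\sum_X(X,G)^2.\tag{14}$$

We check this class by class, writing $E_{\mu\nu}$ for the matrix units.

- In the Wigner–Dyson classes the basis consists of pairs $X,\,iX$, whose contributions to the left side cancel.
- In class D take $X=E_{\mu\nu}$, and in class DIII take $X=E_{\mu\nu}-E_{\nu\mu}$. Each term on either side equals $G_{\mu\nu}^2$. In DIII this uses $G_{\mu\mu}=0$.
- In class C take $X=uE_{ij}$, with $u$ running over the four quaternion units, and use $\sum_u\mathrm{Re}[(\bar uq)^2]=-2|q|^2$.
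- In class CI with $i\ne j$, take $X=(uE_{ij}-\bar uE_{ji})/\sqrt2$. The cross terms vanish because $\sum_u\bar uG_{ii}u=4\,\mathrm{Re}\,G_{ii}=0$, and the rest gives $-|G_{ij}|^2-|G_{ji}|^2$. For $i=j$, the three imaginary units give $-|G_{ii}|^2$.

Hence the flat Laplacian $\Delta_{ij}$ of $V_{ij}$ satisfies

$$\Delta_{ij}W=4a(a+b)\,W\sum_X(X,G)^2.\tag{15}$$

The sum equals $\|G_{ij}\|^2+\|G_{ji}\|^2$ for $i\neq j$, and $\|G_{ii}\|^2$ for $i=j$.

On the other hand, the distribution of $U$ is invariant, so $F$ depends only on the singular values of $r$, and in D and DIII on the sign of its determinant or Pfaffian. Return to $r=\bigoplus r_ke$, with the $r_k$ positive and distinct. The remaining cases follow by continuity.

For $i\ne j$, the space $V_{ij}$ splits into two orthogonal subspaces of dimension $2\theta$, in which $(\bigoplus e)^\dagger X$ is Hermitian (upper signs below) or anti-Hermitian (lower signs). For a unit vector $X$ in one of them, second-order perturbation theory shows that adding $\epsilon X$ to $r$ shifts

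$$r_i\ \text{ by }\ \frac{\epsilon^2}{2(r_i\mp r_j)},\qquad r_j\ \text{ by }\ \frac{\mp\epsilon^2}{2(r_i\mp r_j)}.$$

Thus $\partial_X^2F=(\partial_{r_i}\mp\partial_{r_j})F/(r_i\mp r_j)$, and summing over the basis gives $\Delta_{ij}F=8\theta\,\mathcal D_{ij}F$. For $i=j$, the operator $\Delta_{ii}$ acts as the radial Laplacian in dimension $2-2b$.

Finally, $\langle\|G_{ij}\|^2W\rangle=\langle\|G_{ji}\|^2W\rangle$. In classes A, D and C this follows from $U\to U^\dagger$, and in the others the two norms are equal. Averaging (15), we arrive at

$$a(a+b)\,\langle\|G_{ij}\|^2W\rangle=\theta\,\mathcal D_{ij}F\qquad(i\ne j),\tag{16}$$

$$a(a+b)\,\langle\|G_{ii}\|^2W\rangle=\left[\gamma_i\partial_i^2+(1-b)\partial_i\right]F.\tag{17}$$

Eq. (16) is what ties the conductance to the integral (12).

## 3. The integrals

Integrals like (12) are spherical functions. They were expressed as hypergeometric functions by Faraut and Korányi [15] for complex domains and by Zhang [16] for their real forms. We derive the form we need from (16) and (17).

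Since $GU^\dagger=1-Gr^\dagger$ and $U$ is unitary, we have $G\Gamma G^\dagger+Gr^\dagger+rG^\dagger=1$. The trace of the block $(i,i)$ gives

$$\sum_j\Gamma_j\|G_{ij}\|^2+2r_i(e,G_{ii})=1.$$

Multiply by $a(a+b)W$ and average. Using (16), (17) and $a\,r_i\langle(e,G_{ii})W\rangle=-\gamma_i\partial_iF$, we obtain, for each $i$,

$$\gamma_i\Gamma_i\,\partial_i^2F+\left[c-\theta(M-1)-(a_1+a_2+1)\gamma_i\right]\partial_iF+\theta\sum_{j\ne i}\Gamma_j\mathcal D_{ij}F=a_1a_2F,\tag{18}$$

with $a_1=a$, $a_2=a+b$ and $c$ as in (3).

This is the hypergeometric system of Muirhead, Yan and Kaneko [17,18,19]. Its usual form is recovered by writing $\Gamma_j\gamma_i=\Gamma_i\gamma_i+\gamma_i(\gamma_i-\gamma_j)$. Their theorem states that, for $c>\theta(M-1)$, the system has exactly one solution that is symmetric in the $\gamma_k$, analytic at the origin and equal to 1 there. That solution is

$${}_2F_1(a_1,a_2;c;\gamma)=\sum_\lambda\frac{[a_1]_\lambda[a_2]_\lambda}{[c]_\lambda}\frac{C_\lambda(\gamma)}{|\lambda|!}.\tag{19}$$

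To apply the theorem, let $e_k$ denote $e$ placed in block $k$, and write

$$2d\,\phi=\mathrm{Tr}\log\Big(1+\sum_kr_ke_k^\dagger U\Big)+\mathrm{Tr}\log\Big(1+\sum_kr_kU^\dagger e_k\Big).$$

This shows that $F$ is entire in $a$ and holomorphic in the polydisc $|r_k|<1$. It is also symmetric in the $r_k$.

A change of sign of one $r_k$ can be absorbed into $U$. This preserves the ensemble, except in D and DIII, where it reverses $Q$. Therefore

$$F=F^{\rm ev}(\gamma)+QR\,F^{\rm odd}(\gamma),$$

where both functions are symmetric and holomorphic for $|\gamma_k|<1$, and the second occurs only for $b=1/2$.

The two terms solve (18) separately. The operator $\mathcal D_{ij}$ commutes with multiplication by $R$, and the rest of (18) is Gauss's equation with lower parameter $1/2$ when $b=1/2$. So $F^{\rm odd}$ solves (18) with parameters $(a+\frac12,\,a+1,\,c+1)$. We conclude that

$$F={}_2F_1(a,a+b;c;\gamma)+QR\,h(a)\,{}_2F_1(a+\tfrac12,a+1;c+1;\gamma)\tag{20}$$

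for some entire function $h$. By holomorphy, the series, grouped by degree, converge for $|\gamma_k|<1$, locally uniformly in $a$. They may be differentiated term by term.

We need $h$ only to first order: $h(a)=-2a\kappa+O(a^2)$. Here $\kappa$ is the coefficient of $R$ in $\langle Q\phi\rangle$, with the average now taken over both components. Expanding the logarithm, the $M!$ orderings of the channels contribute equally, so

$$\kappa=\frac{(-1)^{M-1}M!}{dM}\left\langle Q\,\mathrm{Tr}(e_1^TU\,e_2^TU\cdots e_M^TU)\right\rangle.$$

Covariance under the orthogonal group forces the average of $Q$ times $M$ entries of $U$ to be built from Levi-Civita tensors. The condition $Q^2=1$ fixes the normalization:

$$\langle Q\,U_{\mu_1\nu_1}\cdots U_{\mu_M\nu_M}\rangle=\frac{\varepsilon_{\mu_1\ldots\mu_M}\varepsilon_{\nu_1\ldots\nu_M}}{M!}\ \ \text{(D)},\qquad\frac{\varepsilon_{\mu_1\nu_1\ldots\mu_M\nu_M}}{(2M-1)!!}\ \ \text{(DIII)}.$$

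The averaged trace is then $(-1)^{M-1}/M!$ in class D and $(-1)^{M-1}2^M/(2M-1)!!$ in class DIII. In terms of Euler's beta function, both give

$$\kappa=\tfrac12B(\tfrac32-\theta,\theta M).\tag{21}$$

We now turn to the chiral classes. Here $U=2ZZ^\dagger-1$, where $Z$ is a uniformly distributed $M\times p$ isometry over the reals, complex numbers or quaternions [3]. The barrier is $r=\mathrm{diag}(r_k)$ with $-1<r_k<1$, and $S$ is given by (11), which is now Hermitian.

If $Uv=\pm v$, then (11) shows that $\Gamma^{-1/2}(r\pm1)v$ is an eigenvector of $S$ with eigenvalue $\pm1$. With $Y=\mathrm{diag}(y_k)$, it follows that

$$S=2Y^{1/2}HY^{1/2}-1,\qquad H=Z(Z^\dagger YZ)^{-1}Z^\dagger.$$

Let $\det$ denote the product of the $p$ eigenvalues. Since $\partial_{y_i}\log\det(Z^\dagger YZ)=H_{ii}$ and $\partial_{y_j}H_{ii}=-|H_{ij}|^2$, we have

$$T_{ij}=-4y_iy_j\,\partial_{y_i}\partial_{y_j}\log\det(Z^\dagger YZ).\tag{22}$$

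Put $Y=1-x$, so that $0\le x_k<1$. We use two classical identities [20,21]:

$$\sum_\lambda[a]_\lambda\frac{C_\lambda(x)}{|\lambda|!}=\prod_k(1-x_k)^{-a},\qquad\langle C_\lambda(Z^\dagger xZ)\rangle=\frac{[\theta p]_\lambda}{[\theta M]_\lambda}C_\lambda(x).\tag{23}$$

Together they give

$$\langle\det(Z^\dagger YZ)^{-a}\rangle={}_2F_1(a,\theta p;\theta M;x).\tag{24}$$

The left side is again entire in $a$ and holomorphic for $|x_k|<1$.

## 4. Taking $a\to0$

The limit $a\to0$ removes the weight $W$ from (16). It plays a role similar to that of the limit $N\to0$ in [4], and it too restricts the partitions that contribute.

The box $(1,1)$ supplies a factor $a(a+b)$ to every nonconstant term of $F^{\rm ev}$. Hence $(F^{\rm ev}-1)/[a(a+b)]\to\Omega_{b,c}$, and (16) gives the first term of (3). Likewise, differentiating (24) at $a=0$ gives $\langle\log\det(Z^\dagger YZ)\rangle=-\theta p\,\Omega_{\theta p,\theta M}(x)$. With (22), this proves (5).

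To sum the series we use the following facts. The symbol $[\theta]_\lambda$ vanishes unless $\lambda$ is a single row. By (23), the polynomials $f_m=(\theta)_mC_{(m)}(\gamma)/m!$, where $(\theta)_m$ is a rising factorial, have the generating function

$$\sum_mf_mz^m=\Pi(z)=\prod_k(1-z\gamma_k)^{-\theta},\qquad\mathcal D_{ij}\Pi=\frac{\theta z\,\Pi}{(1-z\gamma_i)(1-z\gamma_j)}.\tag{25}$$

In the integrals below we change variables by $z=s/(1+s)$ and $w=x/(1-x)$, so that

$$1-z\gamma_k=\frac{L_k(s)}{1+s},\qquad1+w\gamma_k=\frac{L_k(-x)}{1-x}.\tag{26}$$

*The topological term.* At $a=0$, the upper parameters of the second function in (20) are $1/2$ and $1$. In both D and DIII these are $\theta$ and $3/2-\theta$ in some order, and $c+1=\theta M+3/2-\theta$. Only rows survive, and by (21)

$$\kappa\,{}_2F_1(\tfrac12,1;c+1;\gamma)=\frac12\sum_mB(m+\tfrac32-\theta,\theta M)f_m=\frac12\int_0^1z^{1/2-\theta}(1-z)^{\theta M-1}\,\Pi(z)\,dz.$$

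Since $h(a)/[a(a+\frac12)]\to-4\kappa$, Eqs. (16) and (25) give

$$\tau_{ij}=2\theta^2R\,\Gamma_i\Gamma_j\int_0^1\frac{z^{3/2-\theta}(1-z)^{\theta M-1}\,\Pi(z)}{(1-z\gamma_i)(1-z\gamma_j)}\,dz.$$

By (26) this is (4). The proof of (3) is complete.

*Class D.* Here $b=\theta=1/2$ and $c=M/2$, so again only rows survive. With $[0]'_{(m)}=(m-1)!$ and $[b]'_{(m)}=2(\frac12)_m$,

$$\Omega=2\sum_{m\ge1}B(m,M/2)f_m=2\int_0^1(1-z)^{M/2-1}\,[\Pi(z)-1]\,\frac{dz}z.$$

Inserting this in (3) and using (25) and (26), we obtain (6).

*Class C.* Here $b=-1$ and $c=2M$, so only columns $\lambda=(1^m)$ survive. We have

$$\frac{[0]'_\lambda}{[c]_\lambda}=\frac{(-1)^{m-1}}2B(m,M-m+1).$$

By (23), $[-1]'_\lambda C_\lambda/m!=(-1)^{m-1}\sigma_m$, where $\sigma_m$ is the elementary symmetric polynomial. Thus

$$\Omega=\frac12\sum_{m=1}^MB(m,M-m+1)\,\sigma_m=\frac12\int_0^\infty\frac{\prod_k(1+w\gamma_k)-1}{(1+w)^{M+1}}\,\frac{dw}w.$$

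The operator $\mathcal D_{ij}$ turns the numerator into $w\prod_{k\ne i,j}(1+w\gamma_k)$, and (7) follows from (26).

*Classes A, DIII and CI.* Here $\theta=1$ and $c=M-b$. The factor $[0]'_\lambda$ vanishes unless $\lambda$ is a hook $(m+1,1^n)$. In that case $C_\lambda/|\lambda|!=s_\lambda/[(m+n+1)\,m!\,n!]$, where $s_\lambda$ is a Schur polynomial. This gives

$$\Omega=\frac1{b!\,(-b)!}\sum_{m=0}^\infty\sum_{n=0}^{M-1}I_{mn}\,s_{(m+1,1^n)}(\gamma),\qquad I_{mn}=\frac{(m+b)!\,(n-b)!\,(c-n-1)!}{(m+n+1)\,(c+m)!}.$$

Let $\nu=M-2b\ge1$. We claim that $I_{mn}$ is the integral, over $0<z<1$ and $w>0$, of

$$f=\frac{z^{m+b}w^{n-b}}{z+w}\left(\frac{1-z}{1+w}\right)^\nu.$$

Indeed,

$$\partial_z(zf)+\partial_w(wf)=(m+n+1)f-\nu\,\frac{(z+w)f}{(1-z)(1+w)}.$$

The left side integrates to zero for $n\le M-1$. The last term factorizes, and its integral is $\nu B(m+b+1,\nu)B(n-b+1,c-n)=(m+n+1)I_{mn}$. This proves the claim.

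All terms are nonnegative, so we may sum under the integral, using [20]

$$\prod_k\frac{1+w\gamma_k}{1-z\gamma_k}=1+(z+w)\sum_{m,n}z^mw^n\,s_{(m+1,1^n)}(\gamma).$$

The result is

$$\Omega=\frac1{b!\,(-b)!}\int_0^1\!dz\int_0^\infty\!dw\,\frac{(z/w)^b}{(z+w)^2}\left(\frac{1-z}{1+w}\right)^\nu\left[\prod_k\frac{1+w\gamma_k}{1-z\gamma_k}-1\right].$$

The operator $\mathcal D_{ij}$ removes the constant and multiplies the product by

$$\frac z{(1-z\gamma_i)(1-z\gamma_j)}+\frac w{(1+w\gamma_i)(1+w\gamma_j)}.$$

Under (26), $dz\,dw/(z+w)^2$ becomes $ds\,dx/(s+x)^2$, and we obtain (8).

## 5. The exponentially small terms

For equal barriers the integrals (6) and (7) are elementary, and they give (9) and (10).

To recover (1), set $b=0$, $u=L_k(s)$ and $v=L_k(-x)$ in (8). Then

$$\langle T_{ij}\rangle=\int_1^\infty\!du\int_\gamma^1\!dv\,\frac{(v/u)^M}{u-v}\left[\frac{1+\gamma}{uv}-\frac{\gamma(u+v)}{u^2v^2}\right].$$

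Integrating at fixed $\xi=v/u$ leaves

$$\int_\gamma^1\xi^M\left(\frac1\xi-\frac\gamma2-\frac\gamma{2\xi^2}\right)d\xi+\frac{1-\gamma^2}{2\gamma}\int_0^\gamma\xi^M\,d\xi,$$

which is the right side of (1). No regularization is needed.

In class C, declare each channel open with probability $\Gamma_k$, independently. Let $n_1$ and $n_2$ be the numbers of open channels in the two leads. The product in (7) is the expectation of $(1-x)^K$, where $K$ counts the open channels other than $i$ and $j$. The integral is therefore the expectation of $1/(K+2)$. Summing over $i$ and $j$,

$$\langle g\rangle=\mathbb E\left[\frac{n_1n_2}{n_1+n_2}\right],$$

where the ratio is zero if all channels are closed. For equal barriers, conditioning on $n=n_1+n_2$ gives $N_1N_2\,\mathbb E[\max(n-1,0)]/[M(M-1)]$. Since $\mathbb E[\max(n-1,0)]=M(1-\gamma)-1+\gamma^M$, the superweak term in (10) comes entirely from the event $n=0$.

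In classes D and DIII, let

$$\delta g=\langle g\rangle_{Q=-1}-\langle g\rangle_{Q=+1}=2\sum_{i,j}\tau_{ij}.$$

By (4), $\delta g$ is strictly positive unless some channel is ballistic. In that case it vanishes, in agreement with [11].

To find its size, let $\widetilde N_1$ and $\widetilde N_2$ be the sums of the transparencies in the two leads, and let $\widetilde M=\widetilde N_1+\widetilde N_2$. We insert $(1+s)^{\Gamma_k}\le L_k(s)\le e^{\Gamma_ks}$ in (4), together with $1\le L_iL_j\le e^{2s}$. For $\widetilde M>4$ this gives

$$\frac{4\widetilde N_1\widetilde N_2R}{(\widetilde M+4)^2}\le\delta g\le\frac{4\widetilde N_1\widetilde N_2R}{(\widetilde M-2)(\widetilde M-4)}\qquad\text{(D)},$$

$$\frac{2\sqrt\pi\,\widetilde N_1\widetilde N_2R}{(\widetilde M+2)^{3/2}}\le\delta g\le4\widetilde N_1\widetilde N_2R\,B(\tfrac32,\widetilde M-2)\qquad\text{(DIII)}.$$

In each class the ratio of the two bounds is $1+O(1/\widetilde M)$. They therefore fix the topological correction, prefactor included, however the transparencies are distributed. Since $R\le e^{-\widetilde M/2}$, the correction lies beyond all orders.

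The higher moments of $g$ hide the topology in the same way. In D and DIII, $g$ is a sum of squares of real entries of $G$, weighted by $\Gamma_i\Gamma_j/d$, so it extends holomorphically in the $r_k$. On the polydisc $|r_k|\le\rho=1-1/M$, the operator norm of $G$ is at most $M$, and hence $|g|\le4M^3$.

The difference of $\langle g^m\rangle$ between the two sectors is odd in each $r_k$, so it is divisible by $R$. The maximum principle and $\rho^{-M}\le4$ then give

$$\left|\langle g^m\rangle_{Q=-1}-\langle g^m\rangle_{Q=+1}\right|\le8\,(4M^3)^m\,R\qquad\text{for }0\le r_k\le1-1/M.$$

For reflectivities bounded away from 1, every moment of $g$ thus agrees in the two phases to all orders in $1/M$.

As a direct check of (6), take $M=2$, where $U$ is a rotation or reflection with angle $\vartheta$. Then

$$g=\frac{\Gamma_1\Gamma_2\sin^2\vartheta}{[1+Qr_1r_2+(r_1+Qr_2)\cos\vartheta]^2}.$$

Its angular average is $\sqrt{\Gamma_1\Gamma_2}\,/(1+Qr_1r_2+\sqrt{\Gamma_1\Gamma_2})$, and (6) gives the same value.

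## 6. Conclusion

By relating transmission probabilities to derivatives of a single determinant average, we obtained the average conductance of a chaotic cavity in all ten symmetry classes, for arbitrary barriers and channel numbers. Since the formulas give each $\langle T_{ij}\rangle$ separately, they apply to any number of leads. In class A and the superconducting classes they are explicit integrals. In the other five classes we have left them as convergent series.

The exponentially small correction found in [4] has counterparts with a definite physical meaning. In class C it comes from the event that all channels are closed. In classes D and DIII it is the only trace that a Majorana zero mode leaves on the average thermal conductance. Our derivation is within random matrix theory, and we have not obtained these terms from classical trajectories.
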